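\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

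\begin{document}

\title[Commutators and products of unipotents in factors]{Multiplicative commutators and products of unipotents in factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Multiplicative commutator, Fuglede--Kadison determinant, Gauss decomposition, unipotent operator, involution, factor}
\subjclass[2020]{Primary 46L10; Secondary 47A68, 47C15, 20F12}

\begin{abstract}
We prove that an invertible operator in a type $\mathrm{II}_1$ factor is a single multiplicative commutator if and only if its Fuglede--Kadison determinant is one. For a nonscalar operator, one entry of the commutator can be chosen similar to any given invertible normal operator without eigenvalues. The proof uses a $3\times3$ matrix representation to show that such an operator is a product of two unipotents. As a further application, every invertible operator on a separable infinite-dimensional Hilbert space is a product of three unipotents and a product of five involutions. Both numbers are optimal.
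\end{abstract}

\maketitle

\section{Introduction}

\subsection{Commutators and the Fuglede--Kadison determinant}

In 1936, Shoda \cite{Shoda} proved that a complex matrix of trace zero is an additive commutator, and that a complex matrix of determinant one is a multiplicative commutator $XYX^{-1}Y^{-1}$. Both statements make sense in a type $\mathrm{II}_1$ factor $(\M,\tau)$, where Fuglede and Kadison \cite{FK} showed that
\[
 \Delta(T)=\exp\tau(\log|T|)
\]
defines a homomorphism on the group $\GL(\M)$ of invertible operators. In 1967, Broise \cite{Broise} wrote every unitary operator in $\M$ as a finite product of commutators of unitaries. In 1980, Fack and de la Harpe \cite{FH} wrote every operator of trace zero as a finite sum of additive commutators, and every operator in $\ker\Delta$ as a finite product of multiplicative commutators. See \cite[Section 4]{dlH} for a survey.

Two of these three results have since been brought down to one commutator. Wen, Fang, and Yao \cite{WFY} settled the additive case, and Cui and Ma \cite{CM} extended it to many simple $C^*$-algebras. Very recently, Wang, Wang, and Zhang \cite{WWZ} settled the unitary case. The remaining case is the exact counterpart of Shoda's second theorem.

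\begin{question}\label{ques}
Is every invertible operator $T$ in a type $\mathrm{II}_1$ factor with $\Delta(T)=1$ a single multiplicative commutator?
\end{question}

The polar decomposition does not reduce this question to the unitary case, since it splits $T$ into two factors. Nor is there an analogue of the Jordan form to work with. In this paper, we answer Question \ref{ques} affirmatively.

\subsection{Products of unipotents and involutions}

An operator $U$ is \emph{unipotent} if $U-I$ is nilpotent, and \emph{unipotent of order two} if $(U-I)^2=0$. An \emph{involution} is an operator $J$ with $J^2=I$. The identity belongs to all three classes.

Sourour \cite{Sourour} deduced Shoda's second theorem, for nonscalar matrices, from a factorization theorem which shows that every nonscalar matrix of determinant one is a product of two unipotents. Ellers and Gordeev \cite{EG} extended this method to Chevalley groups. The known bounds in infinite dimensions are larger. Radjavi \cite{Radjavi} proved that every invertible operator on an infinite-dimensional Hilbert space is a product of seven involutions, and Fong and Sourour \cite{FS} proved that it is a product of six unipotents of order two. To our knowledge, the least numbers of factors have not been determined; see the survey \cite{Wu}. Products of $n$th roots of the identity with $n>2$ are treated in \cite{HOR}, and products of self-adjoint involutions in \cite{HK,BNS,WWZ}.

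We shall extend Sourour's result to factors. From now on, $\M$ is an infinite-dimensional countably decomposable factor. This includes every type $\mathrm{II}_1$ factor and every infinite factor on a separable Hilbert space. Put
\[
 \SL(\M)=
 \begin{cases}
 \ker\Delta,&\text{if $\M$ is of type $\mathrm{II}_1$},\\
 \GL(\M),&\text{if $\M$ is infinite}.
 \end{cases}
\]
Let $\J$ be the unique maximal ideal of $\M$. It is zero in types $\mathrm{II}_1$ and $\mathrm{III}$, and otherwise it is the closed ideal generated by the finite projections. The operators in $\mathbb CI+\J$ are called \emph{thin}. Similarity always means similarity by an element of $\GL(\M)$.

\subsection{A \texorpdfstring{$3\times3$}{3x3} matrix representation and main results}

One step of our proof parallels an idea of Ma, Shi, Yang, and Yang \cite{MSYY} from their study of strong reducibility. They represent an operator by a $3\times3$ matrix on which a similarity $I+Y$, with $Y^2=0$, changes a corner $A$ into $A+YB$. They then decide whether $A+YB$ can have dense range by comparing kernel projections \cite[Propositions 2.4 and 3.2]{MSYY}.

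We work with an invertible operator and its inverse together. If $T$ is not thin, then up to similarity
\begin{equation}\label{equ form}
 T=\begin{pmatrix}0&*&*\\ I&*&*\\ 0&*&*\end{pmatrix},
 \qquad
 T^{-1}=\begin{pmatrix}C&I&*\\ A&0&*\\ B&0&*\end{pmatrix}.
\end{equation}
A comparison of kernel projections lets us make $A+YB$ invertible without changing the first column of $T$. Then $T$ and $T^{-1}$ have invertible corners in the same position. The first corner is used to perform a step of Gaussian elimination with pivot $I$, and the second ensures that the step can be repeated. This leads to our main structural result.

\begin{customthm}{\ref{thm Gauss}}
Suppose that $T\in\SL(\M)$ is not thin. Then $T$ is similar to a product $LU$, where $L$ and $U$ are lower and upper unitriangular with respect to finitely many equivalent projections with sum $I$. In particular, $T$ is a product of two unipotents.
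\end{customthm}

As a consequence, we obtain the answer to Question \ref{ques}.

\begin{customthm}{\ref{thm Ore}}
Let $\M$ be a type $\mathrm{II}_1$ factor. For $T\in\GL(\M)$, the following are equivalent:
\begin{enumerate}
\item $\Delta(T)=1$;
\item $T=XYX^{-1}Y^{-1}$ for some $X,Y\in\SL(\M)$;
\item $T$ is a product of four involutions in $\M$;
\item $T$ is a product of three unipotents in $\M$.
\end{enumerate}
The numbers four and three cannot be lowered.
\end{customthm}

We also determine which normal operators can serve, up to similarity, as the first entry of all the nonscalar commutators.

\begin{customthm}{\ref{thm normal}}
Let $W$ be an invertible normal operator in a type $\mathrm{II}_1$ factor $\M$. The following are equivalent:
\begin{enumerate}
\item $W$ has no eigenvalues;
\item every nonscalar $T\in\SL(\M)$ equals $XYX^{-1}Y^{-1}$ for some $X$ similar to $W$ and some $Y\in\GL(\M)$.
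\end{enumerate}
\end{customthm}

It follows that the group $\SL(\M)/\mathbb TI$ is the square of one conjugacy class, as Thompson's conjecture predicts for nonabelian finite simple groups. It also follows that every nontrivial word has width at most two in this group (Corollary \ref{cor words}). For infinite factors, and in particular for $\mathcal B(\ell^2)$, we replace the bounds of Radjavi and of Fong and Sourour by the optimal ones.

\begin{customthm}{\ref{thm infinite}}
Let $\M$ be an infinite factor. Every invertible operator in $\M$ is a product of three unipotents, a product of five involutions, and a product of five unipotents of order two. None of these numbers can be lowered.
\end{customthm}

The number of elimination steps depends on $T$, and our proof does not bound the factors in terms of $\|T\|$ and $\|T^{-1}\|$. For this reason it does not pass to direct integrals, and we leave the following problem open.

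\begin{problem}
Does Theorem \ref{thm Ore} hold in every type $\mathrm{II}_1$ von Neumann algebra, with the center-valued determinant in place of $\Delta$?
\end{problem}

Section \ref{sec pre} collects facts on triangular matrices and on the corner $A+YB$. Section \ref{sec Hess} treats Hessenberg matrices, and Section \ref{sec Gauss} reduces Theorem \ref{thm Gauss} to that case. The applications are proved in Section \ref{sec app}.

\section{Preliminaries}\label{sec pre}

\subsection{Factors and frames}

We refer to \cite[Chapter 6]{KR} for the comparison theory of projections. The null projection and the range projection of $A$ are denoted by $N(A)$ and $R(A)$. Since $\M$ is countably decomposable, any two infinite projections in $\M$ are equivalent.

An \emph{$n$-frame} is an ordered family $(P_1,\dots,P_n)$ of mutually orthogonal equivalent projections with sum $I$. After a choice of matrix units, it identifies $\M$ with $M_n(\N)$, where $\N\cong P_1\M P_1$ is a factor of the same type. We write $I$ for the identity of any corner, and determinants in a corner are taken with respect to its normalized trace. A triangular matrix is \emph{unitriangular} if all its diagonal entries are $I$.

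In type $\mathrm{II}_1$, a unipotent $U$ has $\Delta(U)=1$, because $\Delta(U)^k\leqslant\|U^k\|$ for all $k\in\mathbb Z$ and the right side grows polynomially. We also have
\[
 \Delta(\diag(D_1,\dots,D_n))^n=\Delta(D_1)\cdots\Delta(D_n).
\]
The next lemma is a special case of results of Kadison \cite{Kadison}.

\begin{lemma}\label{lem frame}
For every $k\geqslant1$, each normal operator in $\M$ is diagonal with respect to some $2^k$-frame.
\end{lemma}

\begin{proof}
By induction, it is enough to find a $2$-frame in a maximal abelian self-adjoint subalgebra $\mathcal A$. A minimal projection of $\mathcal A$ is minimal in $\M$. In type $\mathrm{II}_1$, the algebra $\mathcal A$ is therefore diffuse and contains a projection of trace $1/2$.

Let $\M$ be infinite, and let $E$ be the sum of a maximal orthogonal family of nonzero projections in $\mathcal A$ that are finite in $\M$. If $E=I$, then $\M$ is semifinite and the traces of these projections form a divergent series, which we split into two divergent subseries. If $E\ne I$, then $I-E$ is infinite, so it is the sum of two nonzero projections in $\mathcal A$. Both are infinite by maximality. In either case, $\mathcal A$ contains an infinite projection with infinite complement.
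\end{proof}

\subsection{Triangular matrices}

If $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $a$ are invertible, then so is the \emph{Schur complement} $Z=d-ca^{-1}b$, and
\begin{equation}\label{equ Schur}
\begin{gathered}
 T=\begin{pmatrix}I&0\\ca^{-1}&I\end{pmatrix}
 \begin{pmatrix}a&0\\0&Z\end{pmatrix}
 \begin{pmatrix}I&a^{-1}b\\0&I\end{pmatrix},\\
 T^{-1}=\begin{pmatrix}*&*\\-Z^{-1}ca^{-1}&Z^{-1}\end{pmatrix}.
\end{gathered}
\end{equation}

\begin{definition}
Let $\G(\M)$ be the set of operators similar to a product $LU$, where $L$ is lower unitriangular and $U$ is upper unitriangular with respect to a common frame.
\end{definition}

Clearly $\G(\M)\subseteq\SL(\M)$. Reversing the frame shows that $\G(\M)$ is closed under inverses. Unitriangular matrices remain unitriangular when each member of the frame is subdivided into $m$ consecutive equivalent projections.

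\begin{lemma}\label{lem glue}
Let $Q_1,\dots,Q_r$ be nonzero projections with sum $I$, each a sum of members of one fixed frame. Suppose that $T=L(D_1\oplus\cdots\oplus D_r)U$, where $L$ and $U$ are lower and upper unitriangular with respect to $(Q_1,\dots,Q_r)$, and $D_j\in\G(Q_j\M Q_j)$ for every $j$. Then $T\in\G(\M)$.
\end{lemma}

\begin{proof}
After a block diagonal similarity, $D_j=L_jU_j$ with respect to a frame of $Q_j\M Q_j$. The members of these $r$ frames all have rational trace, or are all infinite. After subdivision they are therefore all equivalent, and we list them in order as one frame of $\M$. For this frame, $L(\bigoplus_jL_j)$ is lower unitriangular and $(\bigoplus_jU_j)U$ is upper unitriangular.
\end{proof}

We use Rosenblum's theorem \cite{Rosenblum} in the following form. If $A\in P\M P$ and $B\in Q\M Q$ have disjoint spectra in these corners, then the map $Y\mapsto AY-YB$ is a bijection of $P\M Q$.

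\begin{lemma}\label{lem split}
Let $X\in M_n(\N)$ be lower or upper triangular, with diagonal part $D=\diag(D_1,\dots,D_n)$. Suppose that
\begin{enumerate}
\item $\sigma(D_i)\cap\sigma(D_j)=\varnothing$ whenever $|i-j|\geqslant2$;
\item $X_{ij}\in\{D_iY-YD_j\colon Y\in\N\}$ whenever $|i-j|=1$.
\end{enumerate}
Then $X$ is similar to $D$. In particular, this holds if the spectra of the $D_j$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Reversing the frame if necessary, we take $X$ lower triangular. A lower unitriangular matrix $K$ satisfies $XK=KD$ exactly when
\[
 D_iK_{ij}-K_{ij}D_j=-X_{ij}-\sum_{j<k<i}X_{ik}K_{kj}\qquad(i>j).
\]
We solve these equations by induction on $i-j$, using (2) for $i-j=1$ and Rosenblum's theorem afterwards.
\end{proof}

\subsection{A completion condition}

Following \cite{MSYY}, an operator $X\in E\M F$ is called \emph{corner-invertible} if $XX'=E$ and $X'X=F$ for some $X'\in F\M E$. The next lemma is an analogue of the comparison of kernels in \cite[Proposition 3.2]{MSYY} for corner-invertibility. In finite algebras it is a form of the familiar stable rank one property.

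\begin{lemma}\label{lem completion}
Let $E,F,G$ be projections in $\M$, $A\in E\M F$, and $B\in G\M F$. Suppose that $A^*A+B^*B$ is invertible in $F\M F$ and that
\[
 F-R(A^*)\sim E-R(A).
\]
Then $A+YB$ is corner-invertible for some $Y\in E\M G$.
\end{lemma}

\begin{proof}
By the assumed equivalence, the partial isometry in the polar decomposition of $A$ extends to some $V\in\M$ with $V^*V=F$, $VV^*=E$, and $A=V|A|$. For $Y=VB^*$, we get $A+YB=V(|A|+B^*B)$. The operator $|A|+B^*B$ dominates $(1+\|A\|)^{-1}(A^*A+B^*B)$, so it is invertible in $F\M F$.
\end{proof}

\section{Hessenberg matrices}\label{sec Hess}

We call $T\in M_n(\N)$ a \emph{Hessenberg matrix} if $T_{ij}=0$ for $i>j+1$ and every subdiagonal entry $T_{j+1,j}$ is invertible. In this section, we prove Theorem \ref{thm Gauss} for such matrices.

We first need a bound, however large, that is the same in all factors. The telescoping argument below goes back to \cite{HK,Broise,FH}. Call an operator \emph{balanced} if it has the form $\diag(x,x^{-1})$ for some $2$-frame and some choice of matrix units. The identity is balanced. A balanced operator has the same norm as its inverse, so a bounded orthogonal direct sum of balanced operators is balanced. Whitehead's identity
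\[
 \begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}
 =\begin{pmatrix}I&0\\x^{-1}-I&I\end{pmatrix}
 \begin{pmatrix}I&I\\0&I\end{pmatrix}
 \begin{pmatrix}I&0\\x-I&I\end{pmatrix}
 \begin{pmatrix}I&-x^{-1}\\0&I\end{pmatrix}
\]
shows that a balanced operator is a product of two elements of $\G(\M)$.

\begin{lemma}\label{lem 36}
Every operator in $\SL(\M)$ is a product of $36$ elements of $\G(\M)$.
\end{lemma}

\begin{proof}
Both factors in the polar decomposition are normal and belong to $\SL(\M)$. Hence it is enough to write a normal $S\in\SL(\M)$ as a product of nine balanced operators. By Lemma \ref{lem frame}, for some $2$-frame $(P_1,I-P_1)$ we have
\[
 S=\diag(S_1,S_2)=\diag(Z_1,I)\diag(S_2^{-1},S_2),
\]
where $Z_1=S_1S_2\in\SL(P_1\M P_1)$. Choose orthogonal projections $P_2,P_3,\dots$ with sum $I-P_1$, such that $\tau(P_k)=2^{-k}$ in type $\mathrm{II}_1$ and every $P_k$ is infinite otherwise.

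We claim that there are a constant $\kappa$ and operators $Z_k\in\SL(P_k\M P_k)$, $k\geqslant2$, with the following property. For every $k\geqslant1$, the operator $Z_k\oplus Z_{k+1}^{-1}$ is a product of four balanced operators of norm at most $\kappa$ in the corner determined by $P_k+P_{k+1}$. Granting this, each of the two factors in
\[
 \diag(Z_1,I)=(Z_1\oplus Z_2^{-1}\oplus Z_3\oplus Z_4^{-1}\oplus\cdots)
 (I\oplus Z_2\oplus Z_3^{-1}\oplus Z_4\oplus\cdots)
\]
is a product of four balanced operators, and the lemma follows.

If $\M$ is infinite, we take every $Z_k$ to be a copy of $Z_1$. Suppose that $\M$ is of type $\mathrm{II}_1$, and put $\kappa=\|Z_1\|\|Z_1^{-1}\|$. Assume that $Z_k$ has been constructed with $\|Z_k\|\|Z_k^{-1}\|\leqslant\kappa$. Since $\Delta(Z_k)=1$, both norms are at least $1$, and hence at most $\kappa$.

Let $Z_k=VH$ be the polar decomposition, $a=\|Z_k^{-1}\|^{-1}$, and $b=\|Z_k\|$. Write $V=x_1\oplus x_2$ with respect to a $2$-frame of $P_k\M P_k$. Cutting the spectral distribution of $H$ at a median $m$, we write $H=x_3\oplus x_4$ with respect to another $2$-frame, where
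\[
 \sigma(x_3)\subseteq[a,m],\qquad \sigma(x_4)\subseteq[m,b].
\]
Each $x_j$ lives under a projection equivalent to $P_{k+1}$, so it has a copy $x_j'$ in $P_{k+1}\M P_{k+1}$. Let $B_j=x_j\oplus I\oplus(x_j')^{-1}$, where $I$ acts on the other half of $P_k$. Each $B_j$ is balanced and has norm at most $\kappa$, and
\[
 B_1B_2B_3B_4=Z_k\oplus Z_{k+1}^{-1},\qquad\text{where }Z_{k+1}=x_4'x_3'x_2'x_1'.
\]
Taking determinants gives $\Delta(Z_{k+1})=1$. Since $x_1'$ and $x_2'$ are unitary,
\[
 \|Z_{k+1}\|\|Z_{k+1}^{-1}\|\leqslant\frac bm\cdot\frac ma\leqslant\kappa .
\]
The claim follows by induction.
\end{proof}

Next we show that the diagonal entries in a Gauss decomposition of a Hessenberg matrix are constrained only through their product. Related redistributions of diagonal entries appear in the work of Vaserstein and Wheland \cite{VW} and of Egorchenkova and Gordeev \cite{EgG}.

\begin{lemma}\label{lem Hess}
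Let $T\in M_n(\N)$ be an invertible Hessenberg matrix. There exists $\delta\in\GL(\N)$ with the following property. Whenever $\delta=D_1\cdots D_n$ with $D_j\in\GL(\N)$, the matrix $T$ is similar to $L\diag(D_1,\dots,D_n)U$ for some lower and upper unitriangular $L$ and $U$. If $T\in\SL(M_n(\N))$, then $\delta\in\SL(\N)$.
\end{lemma}

\begin{proof}
After a diagonal similarity, all subdiagonal entries of $T$ equal $-I$. For such matrices, we prove by induction on $n$ that $(T^{-1})_{n1}$ is invertible and that its inverse $\delta(T)$ has the stated property. The case $n=1$ is trivial.

Let $n\geqslant2$ and $D_1\in\GL(\N)$. Let $Y$ have the entry $Y_{12}=T_{11}-D_1$ and zeros elsewhere, and put $T'=(I+Y)T(I-Y)$. Then $T'$ is a Hessenberg matrix with the same subdiagonal, and
\[
 T'_{11}=D_1,\qquad (T'^{-1})_{n1}=(T^{-1})_{n1}.
\]
The column below $T'_{11}$ is $(-I,0,\dots,0)^{\mathsf T}$. Hence the Schur complement $Z\in M_{n-1}(\N)$ is again a Hessenberg matrix with subdiagonal entries $-I$, and \eqref{equ Schur} gives
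\[
 (T^{-1})_{n1}=(Z^{-1})_{n-1,1}D_1^{-1}.
\]
Thus $(T^{-1})_{n1}$ is invertible and $\delta(T)=D_1\delta(Z)$.

If $\delta(T)=D_1\cdots D_n$, then $\delta(Z)=D_2\cdots D_n$. By induction, there is an invertible $X$ with $XZX^{-1}=L'\diag(D_2,\dots,D_n)U'$. Conjugating the factorization \eqref{equ Schur} of $T'$ by $I\oplus X$ gives the required form. For the last assertion, take $D_1=\delta$ and $D_2=\cdots=D_n=I$.
\end{proof}

We now use Lemma \ref{lem Hess} twice. The first use lowers the number $36$ to $2$.

\begin{proposition}\label{prop Hess}
For $n\geqslant2$, every Hessenberg matrix in $\SL(M_n(\N))$ belongs to $\G(M_n(\N))$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem Hess} and \ref{lem glue}, the assertion holds for a given $n$ as soon as every element of $\SL(\N)$ is a product of $n$ elements of $\G(\N)$. By Lemma \ref{lem 36}, it therefore holds for all $n\geqslant36$ and all $\N$. Since $I\in\G(\N)$, it remains to show that each $Z\in\SL(\N)$ is a product of two elements of $\G(\N)$.

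Let $Z=V|Z|$, and choose a $64$-frame of $\N$ for which the unitary $V$ is diagonal. Schur complements of positive invertible matrices are positive and invertible. Repeated use of \eqref{equ Schur} thus gives $|Z|=L_0D_0U$, where $D_0$ is diagonal and invertible and $L_0$, $U$ are lower and upper unitriangular. Hence $Z=LDU$ with $L=VL_0V^*$ and $D=VD_0$.

Let $K$ be the matrix with entries $I$ on the diagonal and the subdiagonal, and zeros elsewhere. Then
\[
 Z=(LK^{-1})(KDU).
\]
The first factor is lower unitriangular. The second lies in $\SL(\N)$ and is a $64\times64$ Hessenberg matrix, because its subdiagonal entries are diagonal entries of $D$. Both factors belong to $\G(\N)$.
\end{proof}

\section{Products of two unipotents}\label{sec Gauss}

In this section, we prove Theorem \ref{thm Gauss}. We begin by locating an invertible corner, as Brown and Pearcy \cite{BP} did in their work on additive commutators.

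\begin{lemma}\label{lem corner}
If $T\in\M$ is not thin, then $T_{21}$ is invertible with respect to some $n$-frame with $n\geqslant3$. If $\M$ is infinite, we can take $n=3$.
\end{lemma}

\begin{proof}
The simple unital $C^*$-algebra $\M/\J$ has trivial center, and the projections span a dense subspace of $\M$. Hence some projection does not commute with $T$ modulo $\J$. Taking either this projection or its complement as $P$, we have $S=(I-P)TP\notin\J$. Since $\J$ is closed, there exists $\varepsilon>0$ such that $E=\chi_{(\varepsilon,\infty)}(|S|)\notin\J$. Note that $E\leqslant P$.

In type $\mathrm{II}_1$, choose $P_1\leqslant E$ of trace $1/n$ for some $n\geqslant3$. Otherwise $E$ is infinite, and we choose $P_1\leqslant E$ with $P_1$ and $E-P_1$ both infinite. Put $P_2=R(SP_1)\leqslant I-P$. Since $S$ is bounded below on $\operatorname{ran}P_1$, the operator $P_2TP_1=SP_1$ is corner-invertible and $P_2\sim P_1$. The projection $I-P_1-P_2$ has trace $(n-2)/n$ in the first case and is infinite in the second. Thus $(P_1,P_2)$ extends to the required frame.
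\end{proof}

The following lemma is the elimination step described in the introduction.

\begin{lemma}\label{lem step}
Let $T\in\GL(\M)$, and suppose that $T_{21}$ is invertible with respect to an $n$-frame, where $n\geqslant3$, and $n=3$ if $\M$ is infinite. Then there are an $n$-frame and an operator $T'$ similar to $T$ such that $T'_{11}=I$ and the Schur complement $Z$ of this entry satisfies $(Z^{-1})_{12}=I$.
\end{lemma}

\begin{proof}
Write $\M=M_n(\N)$. Let $X$ be obtained from the identity matrix by replacing its second column with the first column of $T$. Since $T_{21}$ is invertible, so is $X$, and the first column of $X^{-1}TX$ is $(0,I,0,\dots,0)^{\mathsf T}$. We replace $T$ by $X^{-1}TX$. Then $T$ and $T^{-1}$ have the form \eqref{equ form} with respect to $P_1$, $P_2$, and $Q=I-P_1-P_2$, with $A\in\N$.

We first arrange that $N(A)\sim N(A^*)$ in $\N$. This is automatic in type $\mathrm{II}_1$. If $\N$ is infinite, then one of the projections
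\[
 \chi_{[0,\infty)}(\re A),\qquad\chi_{(-\infty,0)}(\re A)
\]
is infinite; call it $p$. Replace $P_1$ and $P_2$ by the copies of $p$ in the first and second diagonal positions, and replace $Q$ by the complement of their sum. This is again a $3$-frame, and \eqref{equ form} still holds, with $p\N p$ in place of $\N$ and $pAp$ in place of $A$. The new operator $A$ has semidefinite real part. If $A\xi=0$ or $A^*\xi=0$, then $\langle(\re A)\xi,\xi\rangle=0$, and so $(A+A^*)\xi=0$. Therefore $N(A)=N(A^*)$.

By \eqref{equ form}, we have
\[
 T^{-1}(\xi,-C\xi,0)=(0,A\xi,B\xi).
\]
Hence $A^*A+B^*B\geqslant\|T\|^{-2}I$. By Lemma \ref{lem completion}, there exists $Y\in P_2\M Q$ such that $A+YB$ is invertible. Conjugation by $I+Y$ leaves the first column of $T$ unchanged and turns the first column of $T^{-1}$ into $(C,A+YB,B)^{\mathsf T}$. We may thus assume in addition that $S=T^{-1}$ has an invertible entry $S_{21}$.

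Finally, let $K\in M_n(\N)$ have the entries
\[
 K_{12}=I,\qquad K_{13}=S_{21}^{-1}(S_{23}-I),
\]
and zeros elsewhere. Then $K^2=0$, and $T'=(I+K)T(I-K)$ satisfies
\[
 T'_{11}=K_{12}=I,\qquad (T'^{-1})_{23}=S_{23}-S_{21}K_{13}=I.
\]
By \eqref{equ Schur}, the matrix $Z^{-1}$ is obtained from $T'^{-1}$ by deleting the first row and column. Hence $(Z^{-1})_{12}=I$.
\end{proof}

\begin{theorem}\label{thm Gauss}
Suppose that $T\in\SL(\M)$ is not thin. Then $T\in\G(\M)$. In particular, $T$ is a product of two unipotents.
\end{theorem}

\begin{proof}
By Lemma \ref{lem corner}, it is enough to prove the following statement for $n\geqslant2$, where $n\leqslant3$ if $\N$ is infinite: every $T\in\SL(M_n(\N))$ with $T_{21}$ invertible belongs to $\G(M_n(\N))$.

We use induction on $n$. For $n=2$, the matrix $T$ is Hessenberg and Proposition \ref{prop Hess} applies. For $n\geqslant3$, take $T'$ and $Z$ from Lemma \ref{lem step}, and let $\N$ now denote the corner of the frame given there. By \eqref{equ Schur}, we have $Z\in\SL(M_{n-1}(\N))$. After the first two coordinates are interchanged, $Z^{-1}$ has an invertible $(2,1)$ entry. By induction, $Z^{-1}$ belongs to $\G(M_{n-1}(\N))$, and hence so does $Z$. Now \eqref{equ Schur} and Lemma \ref{lem glue} give $T'\in\G(M_n(\N))$.
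\end{proof}

\begin{corollary}\label{cor factors}
Let $T\in\SL(\M)$.
\begin{enumerate}
\item If $T$ is not thin, then $T=T_1T_2$, where $T_1$ and $T_2^{-1}$ are similar, and each $T_i$ is both a product of two involutions and a product of two unipotents of order two.
\item In all cases, $T$ is a product of three unipotents, of five involutions, and of five unipotents of order two.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem \ref{thm Gauss} and subdivision, we may assume that $T=LU$ with respect to a $2n$-frame. Consider the matrix with scalar entries
\[
 D=\diag\Bigl(2,\frac12,3,\frac13,\dots,n+1,\frac1{n+1}\Bigr),
\]
which is similar to $D^{-1}$. By Lemma \ref{lem split}, both $T_1=LD$ and $T_2=D^{-1}U$ are similar to $D$. The identity
\begin{equation}\label{equ involutions}
 \begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}
 =\begin{pmatrix}0&x\\x^{-1}&0\end{pmatrix}\begin{pmatrix}0&I\\I&0\end{pmatrix}
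\end{equation}
shows that $D$ is a product of two involutions. For $d>1$, the matrix $\diag(d,d^{-1})$ is similar in $M_2(\mathbb C)$ to
\[
 \begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&d+d^{-1}-2\\0&1\end{pmatrix},
\]
since both have the eigenvalues $d$ and $d^{-1}$. Hence $D$ is also a product of two unipotents of order two.

(2) Only thin operators remain. Fix a $2$-frame, and let $S$ be either $\diag(I,-I)$ or $\left(\begin{smallmatrix}I&I\\0&I\end{smallmatrix}\right)$. Then $S\in\SL(\M)$ is not thin, so $TS^{-1}$ is not thin. Apply Theorem \ref{thm Gauss} and (1) to $TS^{-1}$.
\end{proof}

\section{Applications}\label{sec app}

\subsection{Type \texorpdfstring{$\mathrm{II}_1$}{II1} factors}

We can now answer Question \ref{ques}.

\begin{theorem}\label{thm Ore}
Let $\M$ be a type $\mathrm{II}_1$ factor. For $T\in\GL(\M)$, the following are equivalent:
\begin{enumerate}
\item $\Delta(T)=1$;
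\item $T=XYX^{-1}Y^{-1}$ for some $X,Y\in\SL(\M)$;
\item $T$ is a product of four involutions in $\M$;
\item $T$ is a product of three unipotents in $\M$.
\end{enumerate}
The numbers four and three cannot be lowered.
\end{theorem}

\begin{proof}
Commutators, involutions, and unipotents have determinant one, so each of (2)--(4) implies (1). Assume (1). Then (4) holds by Corollary \ref{cor factors}.

If $T$ is nonscalar, the same corollary gives (3), as well as a factorization $T=XT_2$ with $T_2=YX^{-1}Y^{-1}$ for some $Y\in\GL(\M)$. Dividing $X$ and $Y$ by their determinants gives (2).

The case $T=\lambda I$ with $|\lambda|=1$ is known \cite{BNS}, and we recall an argument. Write $\M=M_2(\N)$. There are unitaries $u,v\in\N$ with $uv=\lambda vu$. Indeed, such a pair exists in a matrix algebra if $\lambda$ is a root of unity, and in the hyperfinite $\mathrm{II}_1$ factor otherwise, and these algebras embed unitally in $\N$. Then $T$ is the commutator of $\diag(u,u)$ and $\diag(v,v)$. Moreover,
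\[
 T=\diag(\lambda u,\lambda u^*)\diag(u^*,u),
\]
and the first factor equals $\diag(v^*uv,vu^*v^*)$, which is similar to $\diag(u,u^*)$. Thus (3) follows from \eqref{equ involutions}.

For optimality, note that $-I=U_1U_2$ with unipotent factors would give $\{1\}=\sigma(U_1)=\sigma(-U_2^{-1})=\{-1\}$. If $\lambda I=J_1J_2J_3$ with involutions $J_i$, then $\lambda J_3=J_1J_2$ is similar to its inverse, which forces $\lambda^4=1$. Hence $e^{2\pi i/3}I$ needs four involutions, as observed in \cite{HK}.
\end{proof}

To prescribe one entry of the commutator, we replace the matrix $D$ in the proof of Corollary \ref{cor factors} by a normal operator. The spectra of neighboring diagonal blocks may now touch. We deal with this by placing the touching parts on subspaces that $L$ and $U$ do not couple.

\begin{theorem}\label{thm normal}
Let $W$ be an invertible normal operator in a type $\mathrm{II}_1$ factor $\M$. The following are equivalent:
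\begin{enumerate}
\item $W$ has no eigenvalues;
\item every nonscalar $T\in\SL(\M)$ equals $XYX^{-1}Y^{-1}$ for some $X$ similar to $W$ and some $Y\in\GL(\M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
An operator has the form in (2) exactly when it equals $W_1W_2^{-1}$ with $W_1$ and $W_2$ similar to $W$. This property is invariant under similarity.

$(1)\Rightarrow(2)$. By Theorem \ref{thm Gauss}, we may assume that $T=LU$ with respect to a frame $(P_1,\dots,P_n)$. We subdivide each $P_j$ into projections $P_{j,1},\dots,P_{j,4}$ of trace $1/(4n)$ such that
\begin{equation}\label{equ decouple}
 P_{j+1,1}LP_{j,4}=0,\qquad P_{j,4}UP_{j+1,1}=0\qquad(1\leqslant j<n).
\end{equation}
To do so, first choose all the $P_{j,4}$ arbitrarily. The subprojection
\[
 P_{j+1,4}\vee R(P_{j+1}LP_{j,4})\vee R(P_{j+1}U^*P_{j,4})
\]
of $P_{j+1}$ has trace at most $3/(4n)$, so we can choose $P_{j+1,1}\leqslant P_{j+1}$ orthogonal to it. The remaining pieces are then chosen arbitrarily.

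The spectral distribution of $W$ has no atoms, so only countably many lines in $\mathbb C$ have positive measure. Hence there exists $\omega\in\mathbb T$ such that $H=\re(\omega W)$ has no eigenvalues. Choose $q_0<q_1<\cdots<q_{4n}$ such that each $E_k=\chi_{[q_{k-1},q_k]}(H)$ has trace $1/(4n)$. These projections form a frame and commute with $W$. The spectrum of $WE_k$ in $E_k\M E_k$ lies in the strip $q_{k-1}\leqslant\re(\omega z)\leqslant q_k$. Therefore
\begin{equation}\label{equ strips}
 \sigma(WE_k)\cap\sigma(WE_l)=\varnothing\qquad\text{if }|k-l|\geqslant2.
\end{equation}
Replacing $W$ by a unitary conjugate, we may assume that $E_{4(j-1)+a}=P_{j,a}$ for all $j$ and $a$. Then $W=\diag(D_1,\dots,D_n)$ with respect to $(P_1,\dots,P_n)$.

Put $W_1=LW$ and $W_2=U^{-1}W$, so that $T=W_1W_2^{-1}$. Both operators are triangular with diagonal part $W$. We check the hypotheses of Lemma \ref{lem split}. The first follows from \eqref{equ strips}. The second requires solutions of
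\[
 D_{j+1}K-KD_j=L_{j+1,j}D_j,\qquad
 D_jK'-K'D_{j+1}=-U_{j,j+1}D_{j+1}.
\]
Each equation splits into sixteen equations, one for each pair $(P_{j,a},P_{j+1,b})$. For $(a,b)=(4,1)$, the right side vanishes by \eqref{equ decouple}. For every other pair, the spectra are disjoint by \eqref{equ strips}, and Rosenblum's theorem applies. Thus $W_1$ and $W_2$ are similar to $W$.

$(2)\Rightarrow(1)$. Suppose that $m=\tau(N(W-\alpha I))>0$. Since $\alpha\ne0$ and $W$ has at most countably many eigenvalues, there is $\lambda\in\mathbb T$ such that $\lambda\alpha$ is not an eigenvalue. Choose a projection $P$ with $0<\tau(P)<m$, and let $T=\lambda(I-2P)$. By (2), $T=W_1W_2^{-1}$ with $W_1,W_2$ similar to $W$. The projection $N(W_2-\alpha I)$ has trace $m$, so its range contains a nonzero vector $\xi$ with $P\xi=0$. Then $W_1\xi=TW_2\xi=\lambda\alpha\xi$, which contradicts the choice of $\lambda$.
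\end{proof}

For a group $G$ and a word $w$ in a free group, let $w(G)$ denote the set of values of $w$ in $G$. The passage from products of conjugacy classes to words in the next corollary follows Hui, Larsen, and Shalev \cite{HLS}.

\begin{corollary}\label{cor words}
Let $\M$ be a type $\mathrm{II}_1$ factor and $G=\SL(\M)/\mathbb TI$. For any nontrivial words $w_1,w_2$, there is a conjugacy class $\mathcal C\subseteq w_1(G)\cap w_2(G)$ such that $\mathcal C\mathcal C=G$. In particular, $w_1(G)w_2(G)=G$.
\end{corollary}

\begin{proof}
Regard both words as words in $d$ letters. The set $w_j(\SU(2))$ is connected, is invariant under conjugation, and contains the identity. It contains another element because $\SU(2)$ has a free subgroup of rank $d$. Conjugacy classes in $\SU(2)$ are determined by the trace. Hence there exists $0<\theta_0<\pi$ such that both sets contain $\diag(e^{i\theta},e^{-i\theta})$ for $0\leqslant\theta\leqslant\theta_0$.

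A continuous surjection between compact metric spaces has a Borel right inverse. Thus there are Borel maps $f_j\colon[0,\theta_0]\to\SU(2)^d$ with
\[
 w_j(f_j(\theta))=\diag(e^{i\theta},e^{-i\theta}).
\]
Write $\M=M_2(\N)$, and choose a self-adjoint $h\in\N$ that is uniformly distributed on $[0,\theta_0]$. By the Borel functional calculus, $W=\diag(e^{ih},e^{-ih})$ is a value of each $w_j$ at unitaries of $\M$. It has no eigenvalues and is unitarily equivalent to $W^{-1}$. By Theorem \ref{thm normal}, every nonscalar element of $\SL(\M)$ is a product of two operators similar to $W$, and so is $I=WW^{-1}$. After scaling, every similarity is implemented by an element of $\SL(\M)$. Hence the conjugacy class of the image of $W$ in $G$ has the required properties.
\end{proof}

\subsection{Infinite factors}

In an infinite factor, $\SL(\M)$ contains scalars of modulus different from one. They show that the bounds in Corollary \ref{cor factors} are exact.

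\begin{theorem}\label{thm infinite}
Let $\M$ be an infinite factor. Every invertible operator in $\M$ is a product of three unipotents, a product of five involutions, and a product of five unipotents of order two. None of these numbers can be lowered.
\end{theorem}

\begin{proof}
The factorizations are given by Corollary \ref{cor factors}. We show that $2I$ has no shorter ones.

Say that an invertible operator has \emph{symmetric spectrum} if its spectrum is invariant under $z\mapsto z^{-1}$. If $2I=T_1T_2$ and both factors have symmetric spectrum, then
\[
 \sigma(T_1)=2\sigma(T_2)=4\sigma(T_1).
\]
This is impossible for a nonempty compact subset of $\mathbb C\setminus\{0\}$.

A unipotent has symmetric spectrum. So does a product of two involutions, since it is similar to its inverse. It remains to consider $S=(I+K_1)(I+K_2)$ with $K_1^2=K_2^2=0$. For $z\notin\{0,1\}$ and $s=1-z$, we have
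\begin{gather*}
 (I-K_1)(S-zI)=sI+K_2+zK_1,\\
 (I-s^{-1}K_2)(sI+K_2+zK_1)(I-zs^{-1}K_1)=sI-zs^{-1}K_2K_1.
\end{gather*}
Hence $z\in\sigma(S)$ if and only if $z+z^{-1}-2\in\sigma(K_2K_1)$, and $S$ has symmetric spectrum. Therefore $2I$ is not a product of two unipotents, of four involutions, or of four unipotents of order two.
\end{proof}

\end{document}
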